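\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{tikz}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NP}{\textsf{NP}}
\nolinenumbers
\hideLIPIcs

\title{Flip Distance of Non-Crossing Spanning Trees:\\ A Short Proof of NP-Hardness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Flip Distance of Non-Crossing Spanning Trees: A Short Proof}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A flip replaces one edge of a non-crossing spanning tree so that another non-crossing spanning tree results. Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber recently proved that deciding whether two trees are at most $\delta$ flips apart is \NP-complete, even in convex position. They proved the same for compatible flips and for rotations.

We give a short, self-contained proof of these results by a single reduction from planar \textsc{Vertex Cover}. The reduction builds two sets of non-crossing chords, with three chords per vertex and two per edge, which need not form trees. The remaining tree edges turn out to be irrelevant. The same argument covers edge slides, for which the complexity had been left open.
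\end{abstract}

\section{Introduction}

How many local changes are needed to turn one non-crossing structure on a point set into another? We study this question for trees. Let $P$ be a finite set of points in the plane, no three on a line. A \emph{non-crossing spanning tree} on $P$ is a tree with vertex set $P$ whose edges, drawn as straight segments, do not cross. A \emph{flip} removes an edge $e$ and inserts an edge $f$ so that the result is again such a tree. The \emph{flip distance} $\dist(T,T')$ is the least number of flips that lead from $T$ to $T'$.

Three restrictions of this operation are common. A flip is \emph{compatible} if $e$ and $f$ do not cross. It is a \emph{rotation} if $e=uv$ and $f=uw$ share an endpoint. A rotation is a \emph{slide} (along $vw$) if $vw$ is an edge of the tree and the triangle $uvw$ contains no further point; the last condition is automatic in convex position. Thus every slide is a rotation, and every rotation is compatible.

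Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber~\cite[Theorems~3 and~4]{BDKUV} proved the following theorem for flips, compatible flips, and rotations. They list the case of slides as open, and to our knowledge it is new.

\begin{theorem}\label{thm:main}
Fix one of the four operations: flips, compatible flips, rotations, or slides. It is \NP-complete to decide, for non-crossing spanning trees $T,T'$ on a point set and an integer $\delta$, whether at most $\delta$ operations transform $T$ into $T'$. This remains true for points in convex position.
\end{theorem}

The proof in~\cite{BDKUV} encodes a planar variant of \textsc{Max-2SAT} in the \emph{conflict graph} of two trees. It applies one \emph{blowup} to give weights to the variables, and a second one to pass to flip distances. It relies on three results from~\cite{BKUV}: a bijection between tree edges and gaps of the convex hull, the acyclicity of three classes of edge pairs, and a lower bound for blowups. Compatible flips and rotations need an additional argument.

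We keep the plan of encoding a planar problem in conflicts and then blowing up, but we use none of these three results. The main simplification is that our gadgets need not be trees. They are sets of chords, completed to trees by an arbitrary \emph{frame} that can be rebuilt at negligible cost. Crossings are then the only kind of conflict, and one way of moving edges serves all four operations. Moreover, starting from \textsc{Vertex Cover} removes the weights, and the lower bound has to consider only pairs of chords that block each other.

\subparagraph{Outline.}
After a look at related work, \cref{sec:concepts} defines chord systems and their blowups. \Cref{sec:hardness} proves \cref{thm:main}, and \cref{sec:conclusion} closes with open questions.

\subsection{Related work}

\subparagraph{Diameter and complexity.}
Any two non-crossing spanning trees on $n$ points are joined by at most $2n-4$ flips~\cite{AF} and by $O(n^2)$ slides~\cite{AR}. In convex position, the largest flip distance lies between $(\frac{11}{7}-o(1))n$~\cite{BDKUV} and $\frac53n-3$~\cite{BKUV}. We do not revisit these diameter bounds. For triangulations, the flip distance is \NP-hard to compute on general point sets~\cite{LP,Pilz}, and Dorfer~\cite{Dorfer} extended this to convex position.

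\subparagraph{Origins of the ideas.}
Conflicts, blowups, and the use of hull edges as temporary positions are due to Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV}. Our \cref{lem:lower} is a variant of their lower bound for blowups, and it follows their idea of inspecting the moment at which a fan disappears. A version of that step for single leaves appears in~\cite{ADKRV}. Dorfer~\cite{Dorfer} defines conflicts by crossings alone, as we do, in the setting of triangulations.

From~\cite{BDKUV} we take the shape of the gadgets: our vertex-gadget resembles three consecutive pairs of their variable-gadget, and our edge-gadget is essentially their clause-gadget. Our three phases of moves correspond to their ordering of above, crossing, and below pairs. They also move a fan by rotations with the help of an edge between its old and new apex. Sliding a tree to a star in convex position is a known technique~\cite{NPTZ}, and so is subdividing a planar graph to draw it on two pages~\cite{KW}. We include the short arguments for both.

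\section{Fundamental concepts: Chord systems, frames, and blowups}\label{sec:concepts}

\subparagraph{Linear Representation.}
From now on, points are in convex position. Two segments cross exactly if their four endpoints are distinct and alternate along the hull. We may therefore specify a point set by listing its points from left to right. The $i$-th point can be placed at $(i,i^2)$.

\subparagraph{Chord Systems.}
Let $Q$ be a set of $n$ points, partitioned into a non-empty set $A$ of \emph{anchors} and a set of $N$ \emph{pivots}. A \emph{state} $\sigma$ assigns an anchor $\sigma(v)$ to each pivot $v$ so that the \emph{chords} $v\sigma(v)$ are pairwise non-crossing. Several chords may share an anchor. A \emph{move} turns one state into another by changing the anchor of a single pivot.

A \emph{chord system} consists of $Q$ and two states $\sigma,\sigma'$ with $\sigma(v)\neq\sigma'(v)$ for all pivots $v$. We call $v\sigma(v)$ the \emph{old chord} and $v\sigma'(v)$ the \emph{new chord} of $v$.

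\subparagraph{Conflicts.}
There is a \emph{conflict} $v\to w$ if the old chord of $v$ crosses the new chord of $w$. If also $w\to v$, we speak of a \emph{double conflict} $v\leftrightarrow w$. A \emph{conflict cover} is a set of pivots that contains at least one pivot of every double conflict.

\subparagraph{Frames.}
A \emph{frame} for a state is a non-crossing spanning tree on $A$ that crosses none of the chords of the state. These chords cut the convex hull of $Q$ into convex polygons, called \emph{cells}; a chord on the hull boundary cuts nothing.

\begin{lemma}\label{lem:cells}
The frames for a state are exactly the graphs obtained by choosing, in every cell, a non-crossing spanning tree on the anchors of that cell. In particular, frames exist.
\end{lemma}
\begin{proof}
Cut along the chords one at a time. One end of each chord is a pivot, so each cut splits the anchors of a polygon into two sets with exactly one common anchor. An edge in this polygon that does not cross the cut lies on one of its two sides. Finally, the union of two graphs with exactly one common vertex is a tree if and only if both are trees. The lemma follows by induction.
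\end{proof}

\subparagraph{Blowups.}
Fix an integer $\beta\geq1$, and replace every pivot $v$ by a \emph{block} $B_v$ of $\beta$ consecutive points. A chord $va$ becomes a \emph{fan}, consisting of the $\beta$ edges from $a$ to $B_v$. If two chords cross, then every edge of one fan crosses every edge of the other. Chords of distinct pivots that do not cross give fans that do not cross.

Hence the fans of a state, together with any frame for it, form a non-crossing spanning tree in which all points of all blocks are leaves. A \emph{$\beta$-blowup} of a chord system is a pair $T,T'$ of such trees, one for $\sigma$ and one for $\sigma'$, with arbitrary frames. It consists of the \emph{old fans} and a frame in $T$, and of the \emph{new fans} and a frame in $T'$.

\section{NP-Completeness results}\label{sec:hardness}

We first encode \textsc{Vertex Cover} in chord systems. We then show that, in a blowup, one move costs about $\beta$ operations of any of the four types.

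\subsection{From vertex covers to chord systems}

Let $\tau(G)$ be the size of a smallest vertex cover of a graph $G$. In a \emph{two-page drawing} of $G$, the vertices lie on a horizontal line, every edge runs above the line (an \emph{upper edge}) or below it (a \emph{lower edge}), and no two edges cross.

\begin{lemma}\label{lem:twopage}
Deciding whether $\tau(G)\leq k$ is \NP-hard for graphs given with a two-page drawing.
\end{lemma}
\begin{proof}
The problem is \NP-hard for planar graphs~\cite{GJS}, and subdividing an edge twice increases $\tau$ by exactly one~\cite{Poljak}. Take a plane graph, which we may assume connected since components can be drawn side by side. Draw a closed curve tightly around a spanning tree, and bend it so that it passes once through each vertex. The curve crosses no tree edge and crosses every other edge twice. Replace each crossing by two adjacent subdivision vertices that are consecutive on the curve. Now all vertices lie on the curve, and each edge can be drawn inside or outside of it. Cutting the curve open gives a two-page drawing.
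\end{proof}

\begin{proposition}\label{prop:system}
From a two-page drawing of a graph $G=(V,E)$, one can construct in polynomial time a chord system with $N=3|V|+2|E|$ pivots such that, for $\kappa=|V|+|E|+\tau(G)$,
\begin{romanenumerate}
\item every conflict cover has at least $\kappa$ pivots, and
\item $N+\kappa$ moves suffice to transform $\sigma$ into $\sigma'$.
\end{romanenumerate}
\end{proposition}

\subparagraph{Vertex-gadget.}
Replace each vertex $x$ on the line by the sequence
\[
x^+,\ x_1,\ x_2,\ U_x,\ x_3,\ x^0,\ x_4,\ L_x,\ x_5,\ x_6,\ x^- .
\]
Here $x^+,x^0,x^-$ are pivots, $x_1,\dots,x_6$ are anchors, and the intervals $U_x$ and $L_x$ hold the ends of the upper and lower edges at $x$.

\subparagraph{Edge-gadget.}
An edge $e=xy$ has two pivots $e_x,e_y$ and two anchors $\bar e_x,\bar e_y$. The interval $U_x$ consists of the pairs $\bar e_x,e_x$ (anchor first) for the upper edges $e$ at $x$. The interval $L_x$ consists of the pairs $e_x,\bar e_x$ (pivot first) for the lower edges. In both intervals, the pairs appear in the left-to-right order in which the edges leave $x$.

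\subparagraph{The Chords.}
The following table defines $\sigma$ and $\sigma'$; see \cref{fig:gadget}.
\begin{center}
\begin{tabular}{l|ccccc}
pivot & $x^+$ & $x^0$ & $x^-$ & $e_x$, for $e=xy$ upper & $e_x$, for $e=xy$ lower\\ \hline
old anchor & $x_2$ & $x_6$ & $x_3$ & $\bar e_y$ & $x_6$\\
new anchor & $x_4$ & $x_1$ & $x_5$ & $x_1$ & $\bar e_y$
\end{tabular}
\end{center}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.95cm,y=1cm]
\foreach \a/\b in {0/2,5/12,6/11,8/11}
  \draw[thick,blue] (\a,0.2) to[out=90,in=90,looseness=0.75] (\b,0.2);
\foreach \a/\b in {0/7,1/6,1/4,10/12}
  \draw[thick,red] (\a,-0.2) to[out=-90,in=-90,looseness=0.75] (\b,-0.2);
\foreach \a in {3,4} \draw[thick,blue] (\a,0.2) -- (\a,1.6);
\foreach \a in {8,9} \draw[thick,red] (\a,-0.2) -- (\a,-1.6);
\foreach \a/\t in {0/{x^+},4/{e_x},6/{x^0},8/{f_x},12/{x^-}}
  \node[draw,fill=black!15,minimum size=6mm,inner sep=0pt] at (\a,0) {$\t$};
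\foreach \a/\t in {1/{x_1},2/{x_2},3/{\bar e_x},5/{x_3},7/{x_4},9/{\bar f_x},10/{x_5},11/{x_6}}
  \node[draw,circle,fill=white,minimum size=6mm,inner sep=0pt] at (\a,0) {$\t$};
\end{tikzpicture}
\caption{The gadget of a vertex $x$ with one upper edge $e$ and one lower edge $f$. Pivots are squares. Old chords are drawn above and new chords below. The vertical chords follow $e$ and $f$.}
\label{fig:gadget}
\end{figure}

The construction has a \emph{symmetry}. Rotating the drawing of $G$ by $180^\circ$ mirrors the point set and exchanges old with new, $x^+$ with $x^-$, $x_i$ with $x_{7-i}$, and $U_x$ with $L_x$. It reverses the direction of every conflict.

The old chords inside a vertex-gadget do not cross each other, and none of them passes over $U_x$. The remaining old chords come in nested pairs, one pair following each upper edge. So $\sigma$ is a state, and by symmetry so is $\sigma'$.

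To find the conflicts $v\to w$ for a given $w$, we list the points strictly between the ends of the new chord of $w$ and look up the old chords that end there.

\begin{observation}\label{obs:conflicts}
For each vertex $x$ and upper edge $e=xy$, the conflicts into $x^+,x^0,x^-,e_x$ are exactly the following.
\begin{center}
\begin{tabular}{c|l|p{7.3cm}}
$w$ & inside the new chord & all $v$ with $v\to w$\\ \hline
$x^+$ & $x_1,x_2,U_x,x_3,x^0$ & $x^0$, $x^-$, both pivots of each upper edge at $x$\\
$x^0$ & $x_2,U_x,x_3$ & $x^+$, $x^-$, both pivots of each upper edge at $x$\\
$x^-$ & $x_6$ & $x^0$, the pivots in $L_x$\\
$e_x$ & $x_2$, and $U_x$ left of $e_x$ & $x^+$, $e_y$, both pivots of each upper edge $f$ at $x$ with $f_x$ left of $e_x$
\end{tabular}
\end{center}
\end{observation}

In particular, we have the double conflicts
\begin{equation}\label{eq:double}
x^+\leftrightarrow x^0\leftrightarrow x^-
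\qquad\text{and}\qquad
x^+\leftrightarrow e_x\leftrightarrow e_y\leftrightarrow y^+ .
\end{equation}
By symmetry, $x^-\leftrightarrow e_x\leftrightarrow e_y\leftrightarrow y^-$ for every lower edge $e=xy$.

\begin{proof}[Proof of \cref{prop:system}]
(i) Let $I$ be a conflict cover. It contains at least one of the three pivots of each vertex, and at least one of the two pivots of each edge. Call a vertex or edge \emph{heavy} if $I$ contains at least two of its pivots. At most $|I|-|V|-|E|$ vertices and edges are heavy.

If a vertex $x$ is not heavy, then its only pivot in $I$ is $x^0$, by~\eqref{eq:double}. So if neither endpoint of an edge $e=xy$ is heavy, then $e_x,e_y\in I$, and $e$ is heavy. Thus the heavy vertices, together with one endpoint of each heavy edge, form a vertex cover. This gives $|I|\geq\kappa$.

\smallskip
(ii) Let $C$ be a smallest vertex cover. We \emph{select} the following pivots.
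\begin{description}
\item[early] $x^-$ for $x\notin C$, and $e_x$ for each upper edge $e$, where $x$ is its leftmost endpoint in $C$.
\item[middle] $x^0$ for $x\in C$.
\item[late] $x^+$ for $x\notin C$, and $e_x$ for each lower edge $e$, where $x$ is its rightmost endpoint in $C$.
\end{description}
Exactly $2|C|+(|V|-|C|)+|E|=\kappa$ pivots are not selected. List the early, then the middle, and then the late pivots, each class from left to right. We claim that $v$ precedes $w$ whenever $v\to w$ and both are selected. By \cref{obs:conflicts}:
\begin{itemize}
\item If $w=x^-$, then $x\notin C$. Neither $x^0$ nor any pivot in $L_x$ is selected, so there is no such $v$.
\item If $w=e_x$ for an upper edge $e=xy$, then $x\in C$, and $x^+$ and $e_y$ are not selected. So $v$ is the selected pivot of an upper edge $f$ at $x$ with $f_x$ left of $e_x$. As $x\in C$, this pivot is $f_x$ or lies in a gadget further left. Hence $v$ is early and left of $w$.
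\item If $w=x^0$, then $x^+$ and $x^-$ are not selected. So $v$ belongs to an upper edge and is early.
\end{itemize}
This proves the claim when $w$ is early or middle. The symmetry exchanges early with late and reverses the list, so the claim also holds when $v$ is middle or late. In the remaining case, $v$ is early and $w$ is late, and there is nothing to show.

Every pivot has an anchor next to it on the hull, and the chord to that anchor crosses nothing. First move each unselected pivot to such an anchor. Next, move the selected pivots to their new anchors in the order of the list; by the claim, this creates no crossing. Finally, move the unselected pivots to their new anchors. These are $N+\kappa$ moves.
\end{proof}

\subsection{From chord systems to trees}

Let $T,T'$ be a $\beta$-blowup of any chord system with $n$ points, $N$ of which are pivots. We prove an upper bound for the most restrictive operation and a lower bound for the most general one.

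\begin{lemma}\label{lem:upper}
If $m$ moves transform $\sigma$ into $\sigma'$, then at most $m\beta+2n(m+1)$ slides transform $T$ into $T'$.
\end{lemma}
\begin{proof}
\emph{Changing the frame.} Consider the tree that a frame forms in one cell, and an anchor $r$ of this cell. If the tree is not the star at $r$, then it contains a path $r,s,t$. Choose $t$ so that no edge at $s$ lies inside the angle $rst$. An edge crossing $rt$ would have to cross $rs$ or $st$, or end at $s$ inside this angle, so there is none. We can therefore slide $st$ to $rt$, which increases the degree of $r$.

Repeating this turns the tree in every cell into a prescribed star. Each slide inserts an edge of the final frame for good, so fewer than $n$ slides are used in total. By \cref{lem:cells}, all intermediate graphs are frames. Slides are reversible, so any two frames for one state are joined by at most $2n$ slides, during which the fans stay in place.

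\emph{Performing a move.} Suppose that the next move replaces the chord $va$ by $vb$. Since $vb$ crosses no current chord, it lies in a cell $Z$ of the current state. As $va$ is the only chord at $v$, it is a side of $Z$. Change to a frame whose tree in $Z$ is the star at $b$. This frame contains $ab$ and does not cross $vb$, so it is also a frame for the next state.

Number the points of $B_v$ so that $b,v_1,\dots,v_\beta,a$ appear in this cyclic order. For $i=1,\dots,\beta$, slide $v_ia$ along $ab$ to $v_ib$. Each $v_i$ is a leaf, and $v_ib$ does not cross $v_ja$ for $i<j$, so every step yields a non-crossing spanning tree.

Each move thus costs at most $2n+\beta$ slides. At most $2n$ more lead to the frame of $T'$.
\end{proof}

\begin{lemma}\label{lem:lower}
If every conflict cover has at least $\kappa$ pivots, then $\dist(T,T')\geq(N+\kappa)\beta-4n^2$.
\end{lemma}
\begin{proof}
Fix a flip sequence from $T$ to $T'$. A \emph{fan edge} is an edge of one of the $2N$ old and new fans. Let $X$ be the set of all other edges that occur in some tree of the sequence. Let $I$ be the set of pivots $v$ for which some tree of the sequence has no fan edge at $B_v$.

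\emph{The set $I$ is a conflict cover.} Let $v\leftrightarrow w$. Consider the first tree in which one of their two old fans has disappeared completely, say that of $v$. A flip removes only one edge, so this tree still has an edge of the old fan of $w$. That edge crosses the entire new fan of $v$. Hence $v\in I$.

\emph{For $v\in I$, the block $B_v$ meets at most $4N$ components of $X$.} Here we view $X$ as a graph on all points. Let $S$ be a tree of the sequence with no fan edge at $B_v$, and let $S_v$ be its smallest subtree containing $B_v$. Suppose that $S$ has three edges $aw_1,aw_2,aw_3$ of one fan, with $w_2$ between $w_1$ and $w_3$ in a block $B_w\neq B_v$. The component of $w_2$ in $S-aw_2$ avoids $a,w_1,w_3$ and crosses neither $aw_1$ nor $aw_3$. So it is contained in $B_w$, and $aw_2\notin S_v$. Hence $S_v$ has at most two edges of each fan and none of the fans at $B_v$, so it has fewer than $4N$ fan edges. Deleting them splits $S_v$ into at most $4N$ subtrees, all of whose edges are in $X$.

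\emph{Counting.} The $\beta|I|$ points in the blocks of $I$ lie in at most $4N|I|$ components of $X$. Therefore $|X|\geq\beta|I|-4N|I|\geq\beta\kappa-4N^2$. The sequence has to insert all $N\beta$ edges of the new fans, and all edges of $X$ except for the $|A|-1$ frame edges of $T$. Its length is thus at least $(N+\kappa)\beta-4N^2-|A|$, and $4N^2+|A|\leq4n^2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Any two trees on a set $P$ in general position are joined by $O(|P|^2)$ slides~\cite{AR}. So for each of the four operations a shortest sequence has polynomial length, and the problem is in \NP.

For hardness, take an instance $(G,k)$ as in \cref{lem:twopage}. Build the chord system of \cref{prop:system}, and let $T,T'$ be a $\beta$-blowup of it with $\beta=9n^2$. This takes polynomial time. Let $d$ be the distance between $T$ and $T'$ for the chosen operation. Every slide is an operation of this type, and every such operation is a flip. Since $N+\kappa+1\leq2N+1\leq2n$, \cref{prop:system,lem:upper,lem:lower} give
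\[
(N+\kappa)\beta-4n^2\ \leq\ d\ \leq\ (N+\kappa)\beta+4n^2,
\qquad\text{where }\kappa=|V|+|E|+\tau(G).
\]
Set $\delta=(N+|V|+|E|+k)\beta+4n^2$. If $\tau(G)\leq k$, then $d\leq\delta$. If $\tau(G)\geq k+1$, then $d\geq\delta+\beta-8n^2>\delta$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One reduction shows that distances between non-crossing spanning trees in convex position are \NP-hard to compute for flips, compatible flips, rotations, and slides. In fact, the hardness proof applies to any operation that includes all slides and allows only flips.

Two questions are not answered by this approach. First, our instances come from planar \textsc{Vertex Cover}, which has a polynomial-time approximation scheme, so they do not show \textsf{APX}-hardness. Does the flip distance in convex position have such a scheme as well? Second, our instances need many edges that belong to neither tree. How hard is it to decide whether none are needed, that is, whether $\dist(T,T')=|T\setminus T'|$?

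\end{document}
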